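\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\usepackage[a4paper]{geometry}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\AAut}{\operatorname{AAut}}
\newcommand{\lev}{\operatorname{lev}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Scale, directions and flat subgroups in Neretin groups}
\author{Claude}
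\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the scale function and the directions of Neretin's groups of tree almost automorphisms. For every element we exhibit a tidy subgroup and give a finite formula for the scale. The directions form a dense subset of an explicit infinite-dimensional simplicial complex, and the Baumgartner--Willis pseudometric on them is a metric. Every flat subgroup has finite rank, although all finite ranks occur. For almost automorphism groups whose non-trivial local action has a fixed point, the pseudometric fails to be a metric.
\end{abstract}
\tableofcontents

\section{Introduction}
Willis \cite{Wil94} attached to each element of a totally disconnected locally compact (t.d.l.c.) group a positive integer, its scale, together with a family of tidy subgroups. These play the part of eigenvalues and triangular forms. The scale has been calculated for $p$-adic Lie groups \cite{Glo98}, completions of Baumslag--Solitar groups \cite{EW13}, restricted Burger--Mozes groups \cite{Byw19b} and, most recently, $(P)$-closed groups acting on trees \cite{CFT26}.

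Two geometric invariants are built from the scale. Flat subgroups \cite{Wil04} generalise split tori, and the space of directions \cite{BW06} generalises the spherical building of a simple algebraic group over a local field. Calculations of them have mostly relied on an action on a locally finite space of non-positive curvature. This is the case for groups acting on buildings \cite{BRW07}. It is also the case for hyperbolic groups \cite{BMW12,Byw19a} and for restricted Burger--Mozes groups with $2$-transitive local action \cite{Byw19b}, where the space of directions is discrete.

Neretin's groups \cite{Ner92} are among the principal examples of non-linear simple t.d.l.c.\ groups \cite{Kap99}. They are compactly presented \cite{LB17} and have no lattices \cite{BCGM12}. The dynamics and conjugacy of their elements are understood \cite{LBW19,GL21}. To our knowledge no calculation of their scale has been published, and their directions and flat subgroups have not been described. A manuscript of Willis on the scale of almost automorphisms is listed as in preparation in \cite{Byw19b}; we have not seen it, and it may overlap with Section~\ref{sec:scale}. We carry out these calculations for the groups $\AAut_D(T_{d,k})$ of \cite{CDM11}, where $D\le\Sym(d)$ prescribes the local action. Neretin's groups are those with $D=\Sym(d)$.

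Section~\ref{sec:scale} treats the scale, for arbitrary $D$. An element $g$ transports one tree structure forward from its repelling points and another backward from its attracting points. The symmetries common to both give a tidy subgroup, and Theorem~\ref{thm:scale} states that
\[s(g)=|D|^{|\cI_g|}\big/|\overline{M}_g|.\]
Here $\cI_g$ is the finite set of vertices, in one fundamental domain, at which the two structures disagree, and $\overline M_g$ is a finite group induced by the common symmetries. A formula of the same shape holds for restricted Burger--Mozes groups \cite[Section 3]{Byw19b}.

In Section~\ref{sec:dir} we assume that $D$ is transitive. A power of any element then splits into an elliptic factor and irreducible factors with disjoint supports. The directions of irreducible elements are the vertices of a simplicial complex $\Delta$, in which vertices with disjoint supports span a simplex. Theorem~\ref{thm:dir} shows that two elements are asymptotic exactly when they define the same point of $|\Delta|$, that the pseudometric on directions is a metric, and that $|\Delta|$ is dense in the space of directions. We do not describe the remaining points of this complete space.

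Section~\ref{sec:flat} applies this to flat subgroups. It is easy to see that they can have any finite rank. Theorem~\ref{thm:flat} shows that none has infinite rank, and that the directions of each lie in a finite subcomplex of $\Delta$. Finally, Section~\ref{sec:nonmetric} shows that some hypothesis on $D$ is needed: if $D\neq1$ fixes a letter, there are distinct directions at distance zero.

\subsection*{Conventions}
We write $\bN$ for the positive integers and $\bN_0$ for the non-negative ones. Conjugation is on the left, $S^g=gSg^{-1}$. If $G$ acts on $X$ and $Y\subseteq X$, then $G[Y]$ is the subgroup acting trivially outside $Y$.

\section{Preliminaries}
\subsection{Almost automorphism groups}
Fix $d\ge2$, $k\ge1$, $\Omega=\{0,\dots,d-1\}$ and $D\le\Sym(\Omega)$. Let $X=\{1,\dots,k\}\times\Omega^{\bN}$. For $v\in\{1,\dots,k\}\times\Omega^n$, the set $[v]$ of sequences beginning with $v$ is a \emph{ball} of \emph{level} $\lev[v]=n$. Let $W$ be the profinite group of automorphisms of the rooted tree $\Omega^*$ whose local permutations all lie in $D$. A \emph{similarity} is a map $[u]\to[v]$ of the form $ux\mapsto v\,w(x)$ with $w\in W$.

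Throughout, $G=\AAut_D(T_{d,k})$ is the group of homeomorphisms of $X$ which are similarities on the members of some partition of $X$ into balls. For a ball $B$, let $W(B)\le G[B]$ be the group of similarities $B\to B$. For a finite family $\cP$ of disjoint balls put $W(\cP)=\prod_{B\in\cP}W(B)$. If $g$ is a similarity on $B$, then $W(B)^g=W(gB)$. As $\cP$ runs over the partitions of $X$, the groups $W(\cP)$ form a basis of compact open subgroups for a group topology on $G$, see \cite{CDM11,LB17}.

We use four elementary facts.
\begin{itemize}
\item If $Y\ne\varnothing$ is clopen, then $G[Y]$ is a group of the same kind, for another $k$.
\item $G$ is unimodular, because the Haar measure of $W(\cP)$ depends only on $|\cP|$.
\item A closed subset of $G$ is compact if and only if all its elements are similarities on the members of a single partition $\cP$. Indeed, the elements with this property form finitely many cosets of $W(\cP)$.
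\item The set $S(g)$ of balls on which $g$ is not a similarity is finite, and
\begin{equation}\label{eq:subadd}
|S(gh)|\le|S(g)|+|S(h)|,
\end{equation}
since $B\notin S(h)$ and $hB\notin S(g)$ together imply $B\notin S(gh)$.
\end{itemize}

\subsection{Dynamics of a single element}
The next lemma is the standard consequence of the existence of revealing tree pairs. These are due to Brin \cite[Section 10]{Bri04}. Goffer and Lederle \cite[Section 2]{GL21} show that every tree pair of an almost automorphism can be refined to a revealing one. We apply this to a pair on whose leaves $g$ is a similarity in our sense.

\begin{lemma}\label{lem:dyn}
For $g\in G$ there is a partition $X=E\sqcup R\sqcup A\sqcup Z$ into $g$-invariant sets, with $R$ and $A$ finite, such that:
\begin{enumerate}[label=(\roman*)]
\item $E$ is the union of a finite family $\cB_0$ of disjoint balls which $g$ permutes by similarities;
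\item each point of $A$ is fixed by a positive power of $g$ which maps some ball around it onto a smaller ball by a similarity, and the same holds for $R$ and $g^{-1}$;
\item each point of $Z$ lies in a ball $B\subseteq Z$ on which all powers of $g$ are similarities, and $g^nB\to A$ and $g^{-n}B\to R$ as $n\to\infty$.
\end{enumerate}
\end{lemma}

The points of $A=A(g)$ are \emph{attracting} and those of $R=R(g)$ are \emph{repelling}. We call $g$ \emph{elliptic} if $X=E$. Otherwise both $A$ and $R$ are non-empty.

For each $g$-orbit in $A$, of length $n$ say, take a small ball $B$ around one of its points, together with $gB,\dots,g^{n-1}B$. This gives a family $\cB_+$ of disjoint balls, each containing one point of $A$, such that $g$ maps each of them by a similarity into a member of $\cB_+$. Define $\cB_-$ in the same way from $R$ and $g^{-1}$. Let $N_\pm$ be the union of $\cB_\pm$, chosen so small that $N_-$, $N_+$ and $E$ are disjoint. A compact subset of $Z\cup A$ is carried into $N_+$ by all large powers of $g$, and symmetrically for $Z\cup R$ and $N_-$.

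\subsection{Scale function and flat subgroups}
The \emph{scale} $s(g)$ is the minimum of $[V^g:V^g\cap V]$ over all compact open subgroups $V$, and $V$ is \emph{tidy} for $g$ if it attains the minimum. A tidy subgroup factors as $V=V_+V_-$, where $V_\pm=\bigcap_{n\ge0}V^{g^{\pm n}}$ \cite{Wil01}. By \cite[Theorem 7.7]{Mol02}, every compact open subgroup $V$ satisfies
\begin{equation}\label{eq:moller}
s(g)=\lim_{n\to\infty}[V^{g^n}:V^{g^n}\cap V]^{1/n}.
\end{equation}
Thus $s(g^n)=s(g)^{|n|}$ for $n\in\bZ$ in our unimodular group $G$.

A subgroup $H\le G$ is \emph{flat} if some $V$ is tidy for all its elements. The elements of $H$ of scale $1$ are then those normalising $V$. They form a normal subgroup $H_1$ with $H/H_1$ abelian \cite{Wil04}. The \emph{rank} of $H$ is the torsion-free rank of $H/H_1$.

\subsection{Directions}
The following definitions and facts are from \cite{BW06}. The compact open subgroups of $G$ carry the metric $\log([U:U\cap V][V:U\cap V])$. Elements $g,h$ of scale greater than $1$ are \emph{asymptotic}, written $g\asymp h$, if for some $p,q\in\bN$ the distance between $U^{g^{pn}}$ and $U^{h^{qn}}$ is bounded for $n\in\bN$. This equivalence relation does not depend on $U$. Its classes are the \emph{directions}, and they form a set $\partial G$. Put
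\[\delta_+(g,h)=\limsup_{n\to\infty}\ \min\left\{\frac{\log[U^{g^n}:U^{g^n}\cap V^{h^m}]}{n\log s(g)}\ \middle|\ m\in\bN_0,\ s(h^m)\le s(g^n)\right\}.\]
This number is independent of $U$ and $V$, and $\delta(g,h)=\delta_+(g,h)+\delta_+(h,g)$ defines a pseudometric on $\partial G$. The completion of the associated metric space is the \emph{space of directions}.

\section{The scale function}\label{sec:scale}
In this section $D$ is arbitrary. We fix $g\in G$ and families $\cB_0$, $\cB_-$, $\cB_+$ as above. We first write down a compact open subgroup, and then calculate all the indices in \eqref{eq:moller} for it.

\subsection{A compact open subgroup}
For $\epsilon\in\{0,-,+\}$, let $O_\epsilon$ be the open subgroup of elements which map each ball of $\cB_\epsilon$ to itself by a similarity. Note that $O_0^g=O_0$. Define
\[W_\pm=W(\cB_\pm),\qquad L_\pm=\bigcap_{n\in\bZ}O_\pm^{g^n},\qquad M=L_-\cap L_+\cap O_0,\qquad V=MW_+W_-.\]
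We have $W_-\le W_-^g$ and $W_+^g\le W_+$. The group $M$ is normalised by $g$ and normalises each $W_\pm^{g^n}$, so $V$ is a group. Elements of $L_+$ stabilise arbitrarily small balls around each attracting point, and likewise for $L_-$. Hence $M$ fixes $R\cup A$ pointwise.

\begin{lemma}\label{lem:fix}
For $n\in\bZ$, an element of $W_-^{g^n}$ which fixes $R$ pointwise lies in $L_-$. An element of $W_+^{g^n}$ which fixes $A$ pointwise lies in $L_+$.
\end{lemma}
\begin{proof}
By symmetry and conjugation it suffices to consider $w\in W_-$ fixing $R$. Let $j\ge0$. Then $w\in W_-^{g^j}\le O_-^{g^j}$. The group $O_-^{g^{-j}}$ consists of the elements which map each ball $g^{-j}B$, $B\in\cB_-$, to itself by a similarity. Each of these balls lies in a member of $\cB_-$ and contains a point fixed by $w$. So $w\in O_-^{g^{-j}}$ as well.
\end{proof}

\begin{definition}
A ball $B$ is \emph{regular} if $B\subseteq Z$ and $g^n$ is a similarity on $B$ whenever $|n|$ is large enough. All other balls are \emph{irregular}.
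\end{definition}

\begin{lemma}\label{lem:cos}
If $B$ is regular, then $W(B)\le M$. The group $M$ permutes the regular balls contained in $N_-$, and $V$ is compact and open.
\end{lemma}
\begin{proof}
Let $B$ be regular and $n$ large. The ball $g^nB\subseteq N_+$ misses $A$, so it lies in one member of $\cB_+$. Thus $W(B)^{g^n}=W(g^nB)$ is a subgroup of $W_+$ fixing $A$, and $W(B)\le L_+$ by Lemma~\ref{lem:fix}. Similarly $W(B)\le L_-$, and clearly $W(B)\le O_0$.

Suppose also that $B\subseteq N_-$, and let $x\in M$. Then $x$ maps $B$ by a similarity to a ball in $N_-\setminus R$, on which all negative powers of $g$ are similarities. For large $n$ the restriction of $g^n=x^{g^n}g^nx^{-1}$ to $xB$ is a composite of three similarities, since $x^{g^n}\in O_+$. So $xB$ is regular.

The clopen set $X\setminus(E\cup N_-\cup N_+)$ has a partition into regular balls, and $W(\cB_0)\le M$. Hence $V$ is open. Choose $n$ with $X=E\cup g^nN_-\cup N_+$. On these three sets, each element of $M$ agrees with an element of the compact group $W(\cB_0)$, $W_-^{g^n}$ or $W_+$ respectively. So all elements of $M$ are similarities on the members of one partition. As $M$ is closed it is compact, and so is $V$.
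\end{proof}

\subsection{Calculating the scale}
Put $F=N_-\setminus g^{-1}N_-$, a compact subset of $Z$.

\begin{definition}
Let $\cR_g$ be the finite partition of $F$ into maximal regular balls. Let $\cI_g$ be the set of irregular balls which lie in a member of $\cB_-$ but in no member of $g^{-1}\cB_-$. Let $\overline M_g$ be the permutation group induced on $\cR_g$ by $M\cap W_-$.
\end{definition}

Thus $\cI_g$ is the set of internal vertices of the finite forest with roots $\cB_-$ and leaves $\cR_g\cup g^{-1}\cB_-$.

\begin{theorem}\label{thm:scale}
The subgroup $V$ is tidy for $g$, and $[V^{g^n}:V^{g^n}\cap V]=s(g)^{|n|}$ for $n\in\bZ$. Moreover,
\[s(g)=\big[W_-:(M\cap W_-)W_-^{g^{-1}}\big]=\frac{|D|^{|\cI_g|}}{|\overline M_g|}.\]
\end{theorem}
\begin{proof}
Let $P=MW_-$, so that $P\le P^g$, and let $n\ge1$. We claim that
\begin{equation}\label{eq:claim}
W_-^{g^n}\cap V=W_-^{g^n}\cap P.
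\end{equation}
Take an element $xw_+w_-$ of the left side, with $x\in M$ and $w_\pm\in W_\pm$. Then $xw_+$ lies in $W_-^{g^n}$ and fixes $R$. By Lemma~\ref{lem:fix} it lies in $L_-$, and so does $w_+$. Next, $xw_+$ is supported in $g^nN_-$, which misses $A$. Hence $w_+$ fixes $A$, and Lemma~\ref{lem:fix} gives $w_+\in L_+$. As $w_+$ is trivial on $E$, we get $w_+\in M$. This proves \eqref{eq:claim}.

Now $V^{g^n}=W_-^{g^n}\cdot MW_+^{g^n}$, and the second factor lies in $V$. Therefore
\[[V^{g^n}:V^{g^n}\cap V]=[W_-^{g^n}:W_-^{g^n}\cap V]=[W_-^{g^n}:W_-^{g^n}\cap P]=[P^{g^n}:P]=[P^g:P]^n.\]
By \eqref{eq:moller} we have $s(g)=[P^g:P]$, and the case $n=1$ shows that $V$ is tidy. Unimodularity gives the index for negative $n$. Also
\[[P^g:P]=[P:P^{g^{-1}}]=[W_-:W_-\cap MW_-^{g^{-1}}]=[W_-:(M\cap W_-)W_-^{g^{-1}}].\]

The elements of $W_-$ which stabilise every member of $\cR_g\cup g^{-1}\cB_-$ form the subgroup $W(\cR_g)W_-^{g^{-1}}$, of index $|D|^{|\cI_g|}$. The group $M\cap W_-$ contains $W(\cR_g)$ and stabilises every member of $g^{-1}\cB_-$. So $W(\cR_g)W_-^{g^{-1}}$ has index $|\overline M_g|$ in $(M\cap W_-)W_-^{g^{-1}}$.
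\end{proof}

\begin{remark}
The formula can be evaluated by a finite search. Once $g^nF\subseteq N_+$, a ball in $F$ is regular exactly when $g^n$ is a similarity on it. An element $w\in W_-$ fixing $R$ lies in $M$ exactly when every $w^{g^j}$ agrees on $N_+\setminus gN_+$ with an element of $W_+$ fixing $A$. Each such condition involves only the images under $w$ of the balls in $g^{-i}\cR_g$, for boundedly many consecutive $i$. So $\overline M_g$ is read off from the infinite paths in a finite graph.
\end{remark}

\begin{corollary}\label{cor:uni}
Suppose $D$ is transitive, and let $\ell=\sum_{B\in\cB_-}(\lev g^{-1}B-\lev B)$. Then $d^{\ell}$ divides $s(g)$, and $s(g)=1$ if and only if $g$ is elliptic.
\end{corollary}
\begin{proof}
The stabiliser in $W_-$ of all members of $g^{-1}\cB_-$ has index $d^\ell$ and contains $(M\cap W_-)W_-^{g^{-1}}$. If $g$ is not elliptic then $\ell\ge1$, and if it is then $W_-=1$.
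\end{proof}

\begin{example}\label{ex:t}
Take disjoint balls $[u]$ and $[v]$. Define $t\in G[\,[u]\cup[v]\,]$ by
\[t(u0x)=ux,\qquad t(ucx)=vcx\quad(c\in\Omega\setminus\{0\}),\qquad t(vx)=v0x.\]
Put $F=[u]\setminus[u0]$ and $K=W([u])\cap G[F]$. Let $g=ta$ with $a\in G[F]$. We may take $\cB_-=\{[u]\}$ and $\cB_+=\{[v]\}$. If $w\in M\cap W_-$, then $w$ acts on $F$ as an element of $K$, and $w^g$ acts on $tF$ as an element of $K^t$. So $w$ acts on $F$ as an element of $K\cap K^{a^{-1}}$. Conversely $K\cap K^{a^{-1}}\le M$ by Lemma~\ref{lem:fix}. Writing $D_0$ for the stabiliser of the letter $0$, we obtain
\[s(ta)=[D:D_0]\,[K:K\cap K^{a^{-1}}].\]
All these elements have the same germs at their attracting and repelling points. For transitive $D$ their scales are nevertheless unbounded, as we see by letting $a$ run over the powers of a non-elliptic element.
\end{example}

\section{The directions of almost automorphisms}\label{sec:dir}
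In this section and the next, $D$ is transitive. By Corollary~\ref{cor:uni}, the elements with a direction are then the non-elliptic ones. We attach to each of them a finite set $\cQ(g)$ of subgroups. Proposition~\ref{prop:lower} shows that this set depends only on the direction, and Proposition~\ref{prop:same} shows that it determines the direction of an irreducible element. Theorem~\ref{thm:dir} combines the two.

\subsection{Cells and pieces}
A \emph{cell} is a conjugate in $G$ of some $W(B)$. It acts transitively on its support, which is clopen.

\begin{lemma}\label{lem:cell}
A cell $C\le W(B)$ equals $W(B')$ for some ball $B'\subseteq B$.
\end{lemma}
\begin{proof}
Write $C=W(B_0)^x$. Choose $i\ge1$ such that $x$ is a similarity on each of the $d^i$ balls lying $i$ levels below $B_0$, and let $\cP$ be the set of their images. Then $W(\cP)$ has index $|D|^{(d^i-1)/(d-1)}$ in $C$. As $C\le W(B)$ is transitive on $\cP$, all members of $\cP$ have the same level.

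Let $B'$ be the smallest ball containing the support of $C$, so that $C\le W(B')$. The support meets $j\ge2$ of the $d$ children of $B'$, and $C$ permutes these transitively. Each is therefore moved off itself and lies in the support. Counting the members of $\cP$ gives $d^i=jd^{i'}$ for some $i'$, so $j=d$. Thus $\cP$ consists of all balls $i$ levels below $B'$, and $W(\cP)$ has the same index in $W(B')$ as in $C$.
\end{proof}

Call $g$ \emph{aligned} if it fixes $R\cup A$ pointwise. Every element has an aligned positive power. Suppose $g$ is aligned, and write $B_\xi\in\cB_-$ and $B_\alpha\in\cB_+$ for the balls around $\xi\in R$ and $\alpha\in A$. Define
\[\ell_\xi(g)=\lev g^{-1}B_\xi-\lev B_\xi,\qquad \ell_\alpha(g)=\lev gB_\alpha-\lev B_\alpha,\qquad Q_\xi(g)=\bigcup_{n\ge0}W(B_\xi)^{g^n}.\]
The group $Q_\xi(g)$ is unchanged if we shrink $B_\xi$ or replace $g$ by a positive power. We can therefore define $\cQ(g)=\{Q_\xi(g)\mid\xi\in R\}$ for every $g$, by passing to an aligned power. We have $\cQ(g^x)=\cQ(g)^x$.

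The points moved by $Q_\xi(g)$ form the open set $X_\xi=\bigcup_ng^nB_\xi$, and these sets partition $R\cup Z$. The elements of $Q_\xi(g)$ supported in $g^nB_\xi$ are those of $W(B_\xi)^{g^n}$. So every cell in $Q_\xi(g)$ lies in some $W(B_\xi)^{g^n}$, where Lemma~\ref{lem:cell} applies. It follows that the cells in $Q_\xi(g)$ containing a given one form a chain $C_0<C_1<\cdots$ with union $Q_\xi(g)$, and that any two such chains eventually coincide. Considering the chain which starts at $W(B_\xi)$, we see that every such chain satisfies
\begin{equation}\label{eq:shift}
C_j^{\,g}=C_{j+\ell_\xi(g)}\quad\text{for all large }j.
\end{equation}

The \emph{flow graph} of $g$ has vertex set $R\cup A$, with $\xi$ joined to $\alpha$ if $g^{-n}z\to\xi$ and $g^nz\to\alpha$ for some $z$. The neighbours of $\xi$ are exactly the boundary points of $X_\xi$. For each component of the graph, we call the union of the corresponding closures $\overline{X_\xi}$ a \emph{piece}. The pieces $Y_1,\dots,Y_r$ and the set $E$ form a finite partition of $X$ into closed invariant sets, which are therefore clopen. Restricting $g$ to them gives
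\begin{equation}\label{eq:factor}
g=g_0g_1\cdots g_r,\qquad g_0\in G[E],\quad g_i\in G[Y_i].
\end{equation}
The pieces of a general element are those of an aligned power. The elements $g$ and $g^{-1}$ have the same pieces. The set $\cQ(g)$ determines the pieces and $A(g)$, and also the flow graph once $\xi$ is identified with $Q_\xi(g)$.

\begin{definition}
An element is \emph{irreducible} if it is aligned, has exactly one piece and acts trivially outside it.
\end{definition}

The factors $g_1,\dots,g_r$ in \eqref{eq:factor} are irreducible. So is the element $t$ of Example~\ref{ex:t}, which can be supported in any ball.

\subsection{Comparing two rays}
The next proof uses the fact that one persistent discrepancy between two rays forces an exponentially large index. This mechanism also appears in \cite[Section 4.3]{Byw19b}.

\begin{proposition}\label{prop:lower}
Let $g$ and $h$ be aligned and not elliptic, and let $R'=\{\xi\in R(g)\mid Q_\xi(g)\notin\cQ(h)\}$. Then
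\[\delta(g,h)\ge\frac{\log d}{\log s(g)}\sum_{\xi\in R'}\ell_\xi(g).\]
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:dyn} there is a partition $\cP$ of $X$ which contains the family $\cB_-(h)$, and on whose other members all positive powers of $h$ are similarities. Put $U=W(\cP)$.

Let $\xi\in R'$, and let $C_0<C_1<\cdots$ be the chain in $Q_\xi(g)$ starting at $W(B_\xi)$. Suppose that $j>\lev B_\xi$ and that $C_j\le U^{h^m}$ for some $m\ge0$. Being transitive on its support, $C_j$ lies in a single factor $W(B)^{h^m}$ with $B\in\cP$. If $B\notin\cB_-(h)$, this factor is $W(h^mB)$. Lemma~\ref{lem:cell} then gives $j$ distinct balls properly containing $B_\xi$, which is impossible. Hence $C_j$ lies in a member of $\cQ(h)$, namely the unique one which moves the points of $B_\xi$. If this happened for all large $j$, that member would equal $\bigcup_jC_j=Q_\xi(g)$, contrary to $\xi\in R'$. So there is $j_0$ such that
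\begin{equation}\label{eq:persist}
W(B_\xi)^{g^{j_0}}\not\le U^{h^m}\qquad\text{for all }\xi\in R'\text{ and }m\ge0.
\end{equation}

Let $n>j_0$, let $m\ge0$ satisfy $s(h^m)\le s(g^n)$, and put $y=g^{-n}h^m$. Let $\Sigma$ be the set of balls $B$ with $W(B)\not\le U^y$. A ball is outside $\Sigma$ if $y^{-1}$ maps it by a similarity into a member of $\cP$. Since $m\le n\log s(g)/\log s(h)$, inequality \eqref{eq:subadd} gives $|\Sigma|\le cn$, with $c$ independent of $m$ and $n$. By \eqref{eq:persist}, $\Sigma$ contains $g^{j_0-n}B_\xi$ for each $\xi\in R'$.

Let $J=\prod_{\xi\in R'}W(B_\xi)$ act on the tuple of these balls. The orbit has $\prod_{\xi\in R'}d^{(n-j_0)\ell_\xi(g)}$ elements. The orbit under $J\cap U^y$ consists of tuples from $\Sigma$. So any compact open subgroup $U'\ge J$ satisfies
\[[U'^{\,g^n}:U'^{\,g^n}\cap U^{h^m}]=[U':U'\cap U^y]\ge[J:J\cap U^y]\ge(cn)^{-|R'|}\prod_{\xi\in R'}d^{(n-j_0)\ell_\xi(g)}.\]
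Take logarithms, divide by $n\log s(g)$ and let $n\to\infty$.
\end{proof}

\begin{proposition}\label{prop:same}
Let $g$ and $h$ be irreducible with $\cQ(g)=\cQ(h)$, and let $Y$ be their common support. There are $a,b\in\bN$ and a compact open subgroup $U$ of $G[Y]$ with $U^{g^{an}}=U^{h^{bn}}$ for all $n\ge0$. In particular $s(g)^a=s(h)^b$.
\end{proposition}
\begin{proof}
The two elements have the same set $A$, and we choose $\cB_+$ to suit both. Their repelling points may differ, so we index these by the groups $Q\in\cQ(g)$. The two flow graphs then coincide.

In each $Q$ choose a chain of cells $C_{Q,0}<C_{Q,1}<\cdots$ as above, with supports $Y_{Q,j}$. After discarding initial terms, we may assume that \eqref{eq:shift} holds for both $g$ and $h$ and for all $j\ge0$. We may also assume that $Y'=Y\setminus\bigcup_QY_{Q,0}$ lies in $N_+$.

Suppose that $Q$ is joined to $\alpha$. For large $j$, let $\lambda(j)$ be the largest level of a ball around $\alpha$ which meets $Y_{Q,j}$. Then $\lambda(j)$ is finite and tends to infinity. As $g$ is a similarity near $\alpha$ and $gY_{Q,j}=Y_{Q,j+\ell_Q(g)}$, we have
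\[\lambda(j+\ell_Q(g))=\lambda(j)+\ell_\alpha(g)\]
for large $j$. The same holds for $h$. Hence
\[\frac{\ell_\alpha(g)}{\ell_Q(g)}=\lim_{j\to\infty}\frac{\lambda(j)}{j}=\frac{\ell_\alpha(h)}{\ell_Q(h)}.\]
The flow graph is connected, so there are $a,b\in\bN$ with $a\ell_\nu(g)=b\ell_\nu(h)$ at every vertex $\nu$.

Let $y=h^{-bn}g^{an}$ with $n\ge0$. By \eqref{eq:shift}, $y$ normalises each $C_{Q,0}$, and so it preserves $Y'$. Both $g^{an}$ and $h^{bn}$ map $B_\alpha$ onto the same ball by similarities, so $y$ normalises $W(\cB_+)$. Therefore $y$ normalises
\[U=\big(W(\cB_+)\cap G[Y']\big)\times\prod_QC_{Q,0},\]
which is compact and open in $G[Y]$. The last assertion follows from \eqref{eq:moller}.
\end{proof}

\subsection{A simplicial complex of directions}
Let $g_1,\dots,g_r$ be irreducible elements with disjoint supports $Y_1,\dots,Y_r$. For $\ba\in\bZ^r$ write $g^{\ba}=g_1^{a_1}\cdots g_r^{a_r}$. For non-zero $\ba\in\bN_0^r$, let $x(\ba)$ be the probability vector proportional to $(a_i\log s(g_i))_i$.

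\begin{lemma}\label{lem:prod}
The group $\langle g_1,\dots,g_r\rangle$ is flat of rank $r$, and $s(g^{\ba})=\prod_is(g_i)^{|a_i|}$. For non-zero $\ba,\bb\in\bN_0^r$,
\[\|x(\ba)-x(\bb)\|_1\le\delta(g^{\ba},g^{\bb})\le2\|x(\ba)-x(\bb)\|_1.\]
\end{lemma}
\begin{proof}
Let $V$ be the product of the subgroups given by Theorem~\ref{thm:scale} for $g_i\in G[Y_i]$ and of a compact open subgroup of $G[X\setminus\bigcup_iY_i]$. By \eqref{eq:moller}, $g_i$ has the same scale in $G[Y_i]$ as in $G$. Hence
\[[V^{g^{\ba}}:V^{g^{\ba}}\cap V^{g^{\bb}}]=\prod_is(g_i)^{|a_i-b_i|}\qquad(\ba,\bb\in\bZ^r).\]
With \eqref{eq:moller} this proves the first sentence. Put $x=x(\ba)$ and $x'=x(\bb)$. The quotient in the definition of $\delta_+(g^{\ba},g^{\bb})$ equals $\|x-\tau x'\|_1$, where $\tau=m\log s(g^{\bb})/(n\log s(g^{\ba}))$. So
\[\delta_+(g^{\ba},g^{\bb})=\min_{0\le\tau\le1}\|x-\tau x'\|_1\le\|x-x'\|_1.\]
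For the lower bound, note that $1-\tau\le\|x-\tau x'\|_1$, whence $\|x-x'\|_1\le2\|x-\tau x'\|_1$. Adding the same estimates with $\ba$ and $\bb$ exchanged completes the proof.
\end{proof}

\begin{definition}
Let $\Delta$ be the simplicial complex whose vertices are the sets $\cQ(g)$ with $g$ irreducible, and in which $\cQ(g_1),\dots,\cQ(g_r)$ span a simplex when the $g_i$ have disjoint supports. Give each simplex the $\ell^1$-metric. For a non-elliptic $g$, factor an aligned power as in \eqref{eq:factor}, and let $\Phi(g)\in|\Delta|$ be the point whose coordinate at $\cQ(g_i)$ is proportional to $\log s(g_i)$, for $1\le i\le r$.
\end{definition}

The point $\Phi(g)$ does not depend on the power chosen. The open simplex containing $\Phi(g)$ and the set $\cQ(g)$ determine one another. The complex $\Delta$ has simplices of every dimension, and $\Phi$ is equivariant for conjugation.

\begin{theorem}\label{thm:dir}
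Suppose $D$ is transitive. For non-elliptic $g,h\in G$ the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $g\asymp h$;
\item $\delta(g,h)=0$;
\item $\Phi(g)=\Phi(h)$.
\end{enumerate}
So $\delta$ is a metric on $\partial G$, and $\Phi$ identifies $\partial G$ with a subset of $|\Delta|$. In the simplex spanned by $\cQ(g_1),\dots,\cQ(g_r)$ this subset consists of the points $x(\ba)$. The inverse of $\Phi$ extends to an injection of $|\Delta|$ into the space of directions, which has dense image and is $2$-bi-Lipschitz on every simplex.
\end{theorem}
\begin{proof}
Suppose that $h=h_0h_1\cdots h_r$ is aligned, and that $\cQ(h_i)=\cQ(g_i)$ for some irreducible $g_1,\dots,g_r$. Apply Proposition~\ref{prop:same} to each pair, and pass to multiples so that the exponent $b$ is the same for all $i$. This gives $\ba\in\bN^r$ and subgroups $U_i$. Since $h_0$ normalises $W(\cB_0(h))$, the group $U=W(\cB_0(h))\times\prod_iU_i$ satisfies $U^{h^{bn}}=U^{g^{n\ba}}$ for $n\ge0$. Also $s(h_i)^b=s(g_i)^{a_i}$. Thus
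\begin{equation}\label{eq:normal}
h\asymp g^{\ba}\quad\text{and}\quad\Phi(h)=x(\ba).
\end{equation}

Condition (i) implies (ii) in any t.d.l.c.\ group. Each of (ii) and (iii) implies $\cQ(g)=\cQ(h)$, the former by Proposition~\ref{prop:lower}. In that case \eqref{eq:normal} allows us to replace $g$ and $h$ by elements $g^{\ba}$ and $g^{\bb}$ formed from the same $g_1,\dots,g_r$. Lemma~\ref{lem:prod} now shows that (ii) implies (iii). If (iii) holds, then $\ba$ and $\bb$ are proportional, which gives (i).

The description of the image also follows from \eqref{eq:normal}. The points $x(\ba)$ are dense in their simplex. By Lemma~\ref{lem:prod}, $\Phi^{-1}$ extends to a $2$-bi-Lipschitz map on each closed simplex, and these extensions agree on common faces. The image contains $\partial G$ and so is dense.

It remains to separate points $x$ and $x'$ of different open simplices. After exchanging them if necessary, some vertex $\cQ(g_i)$ of the simplex of $x$ contains a group $Q$ which belongs to no vertex of the simplex of $x'$. Approximate $x$ and $x'$ by directions in their open simplices and apply Proposition~\ref{prop:lower}. In the limit, the distance between their images is at least $x_i\,\ell_Q(g_i)\log d/\log s(g_i)>0$.
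\end{proof}

\begin{corollary}
The direction of $g$ is an isolated point of the space of directions if and only if $X$ is a piece of $g$.
\end{corollary}
\begin{proof}
Assume $g$ is aligned and $X$ is a piece. If $\delta(g,h)<\log d/\log s(g)$, then $\cQ(g)\subseteq\cQ(h)$ by Proposition~\ref{prop:lower}. The sets $X_\xi$ for $g$ have dense union, and those for $h$ are open and disjoint. So $\cQ(g)=\cQ(h)$, and $\Phi(g)=\Phi(h)$ is a vertex. If $X$ is not a piece, then $g$ has several pieces or $E\ne\varnothing$. In both cases $\Phi(g)$ lies in a simplex of positive dimension.
\end{proof}

\section{Flat subgroups}\label{sec:flat}
Lemma~\ref{lem:prod} supplies flat subgroups of every finite rank. We now show that they account for the directions of all flat subgroups.

\begin{theorem}\label{thm:flat}
Suppose $D$ is transitive and $H\le G$ is flat. There are finitely many irreducible elements $g_1,\dots,g_r$ with disjoint supports such that each non-elliptic element of $H$ is asymptotic to some $g^{\ba}$ with $\ba\in\bZ^r$. The rank of $H$ is at most $r$. In particular, $G$ has no flat subgroup of infinite rank.
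\end{theorem}
\begin{proof}
Let $V$ be tidy for all elements of $H$.

\medskip\noindent\textbf{Step 1: invariance.} Let $h\in H$ be non-elliptic. If $h^x\asymp h$, then $x$ permutes $\cQ(h)$ by Theorem~\ref{thm:dir}, and hence permutes $A(h)$ and the pieces of $h$. This applies to every $x\in H$, because commutators in $H$ normalise $V$ and so $V^{xh^nx^{-1}}=V^{h^n}$. Using $h^{-1}$ as well, we find that $H$ permutes each of the finite sets $\cQ(h)$, $\cQ(h^{-1})$, $A(h)$, $R(h)$ and the set of pieces of $h$.

If $x\in V_+=\bigcap_{n\ge0}V^{h^n}$, then again $V^{xh^nx^{-1}}=V^{h^n}$ for $n\ge0$. The same holds for $V_-$ and $h^{-1}$. So $V=V_+V_-$ permutes the pieces of $h$.

\medskip\noindent\textbf{Step 2: two elements.} Let $h,h'\in H$ be non-elliptic. Replace them by aligned powers such that each acts trivially on the finite sets attached in Step 1 to the other.

A clopen $h$-invariant set which meets $X_\xi$ contains $\xi$, hence a ball around $\xi$, hence $\overline{X_\xi}$. It therefore contains every piece of $h$ that it meets. By symmetry, a piece of $h$ and a piece of $h'$ are equal or disjoint.

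Let $Y$ be a common piece. The fixed points of $h$ in $Y$ are its attracting and repelling points there. They are fixed by $h'$, and conversely. So $h$ and $h'$ have the same fixed points in $Y$, each attracting or repelling for both. After inverting $h'$ if necessary, some $\xi\in Y$ is repelling for both.

At any common repelling point $\xi$, the group $Q_\xi(h)$ contains $W(B)$ for small balls $B\ni\xi$ and is normalised by $h'$. So it contains $Q_\xi(h')$, and by symmetry the two are equal. The neighbours of $\xi$ in the flow graph of $h$ are therefore attracting for both elements. The same argument for the inverses shows that the neighbours of a common attracting point are repelling for both. By connectedness, the restrictions of $h$ and $h'$ to $Y$ define the same vertex of $\Delta$, and so do their inverses.

\medskip\noindent\textbf{Step 3: finiteness.} By Step 2, the pieces of all elements of $H$ form a disjoint family. By Step 1, a $V$-orbit in $X$ which meets a piece of $h$ lies in the union of the pieces of $h$. So each $V$-orbit meets only finitely many members of the family. Since $V$ contains some $W(\cP)$, it has finitely many orbits. The family is therefore finite, say $Y_1,\dots,Y_r$.

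Let $g_i$ be the restriction to $Y_i$ of an aligned element of $H$ having $Y_i$ as a piece. For non-elliptic $h\in H$, Step 2 shows that each vertex of the open simplex containing $\Phi(h)$ is one of the $\cQ(g_i^{\pm1})$. By \eqref{eq:normal}, $h\asymp g^{\ba}$ for some $\ba\in\bZ^r$.

Choose $\alpha_i\in A(g_i)$. By Step 1, the subgroup $H'$ fixing every $\alpha_i$ has finite index in $H$. Recording the change in level of small balls around each $\alpha_i$ defines a homomorphism $H'\to\bZ^r$. A non-elliptic element of $H'$ has some $Y_i$ as a piece, and $\alpha_i$ is then attracting or repelling for it. So the kernel consists of elliptic elements and lies in $H_1$. Hence the rank of $H$ is at most $r$.
\end{proof}

\section{Distinct directions at distance zero}\label{sec:nonmetric}
In Proposition~\ref{prop:lower}, the exponential index came from the large orbits of balls around a repelling point. When $D$ fixes a letter these orbits can be trivial, and two rays can then diverge sublinearly. We do not treat intransitive groups $D$ without fixed points.

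\begin{theorem}
Suppose that $D\ne1$ fixes a letter. Then $\delta$ is not a metric on $\partial G$.
\end{theorem}
\begin{proof}
Assume that $D$ fixes $0$, and use the notation of Example~\ref{ex:t}. Choose $b\in K\setminus\{1\}$ and a ball $B=[w]\subseteq F$ disjoint from $bB$. Let $c$ be a letter moved by $D$, and let $a\in G[B]$ exchange the prefixes $w0$ and $wc$. Then $W(B)^a\ne W(B)$, because only the second group stabilises $[w0]$. The group $K'=K^a$ satisfies
\[K'\cap G[B]=W(B)^a\quad\text{and}\quad K'\cap G[bB]=W(B)^b.\]
So $b$ does not normalise $K'$, and in particular $K'\neq K$. By unimodularity $\kappa=[K':K'\cap K'^{\,b}]>1$, and $g=ta$ has $s(g)>1$ by Example~\ref{ex:t}.

Since $D$ fixes $0$, we have $W([u])\times W([v])=\prod_{j\in\bZ}K^{t^j}$. Let $U$ be the product of this group with a compact open subgroup of $G[X\setminus([u]\cup[v])]$. By induction, $U^{g^n}$ is obtained from $U$ by replacing $K$ with $K'$ in the positions $1\le j\le n$.

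Let $z=\prod_{i\ge1}b^{t^{i^2}}\in U$ and $h=g^z$. Then $s(h)=s(g)$ and $U^{h^n}=(U^{g^n})^z$. So $U^{h^n}$ differs from $U^{g^n}$ exactly in the square positions $1\le j\le n$, and
\[[U^{g^n}:U^{g^n}\cap U^{h^n}]=[U^{h^n}:U^{g^n}\cap U^{h^n}]=\kappa^{\lfloor\sqrt n\rfloor}.\]
Hence $\delta(g,h)=0$. For any $p,q\in\bN$ the same positions give $[U^{g^{pn}}:U^{g^{pn}}\cap U^{h^{qn}}]\ge\kappa^{\lfloor\sqrt n\rfloor}$, so $g$ and $h$ are not asymptotic.
\end{proof}

\end{document}
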